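\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hl}{\mathcal{H}_\ell}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On observability of spherical harmonics from rough sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a bounded measurable damping $a\ge0$, Burq and G\'erard conjectured that the damped wave equation is uniformly stable exactly when the means of $a$ over thin tubes around geodesics stay away from zero. On the two-dimensional sphere we prove this for every $a$ of bounded variation, and for every zonal $a$, however rough. For arbitrary $a$ we miss it by an arbitrarily small power of the frequency: the tube condition gives $\|u\|^2\le C_\beta\,\ell^{\beta}\int a|u|^2$ for all spherical harmonics of degree $\ell\ge1$ and all $\beta>0$. Hence the energy of smooth solutions decays faster than any power of time.
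\end{abstract}

\maketitle

\noindent{\bf Keywords:} spherical harmonics, ultraspherical polynomials, Sonin's function, damped wave equation, geometric control

\section{Introduction}

Let $\Sp$ be the unit sphere in $\mathbb R^3$, with the area measure $\sigma$ normalized to have mass one, and let $\Hl\subset L^2(\sigma)$ be the space of spherical harmonics of degree $\ell$. We write $\gamma_\nu$ for the oriented great circle with pole $\nu$, and $\F f(\nu)$ for the mean of $f$ over $\gamma_\nu$. The operator $\F$ is symmetric. Given $a\in L^\infty(\Sp)$, $a\ge0$, denote by $\mathcal C_\ell(a)$ the least constant in
$$\|u\|^2\le \mathcal C_\ell(a)\int a|u|^2\,d\sigma ,\qquad u\in\Hl .$$
These constants govern the energy $\mathcal E(t)=\|\nabla v\|^2+\|v_t\|^2$ of solutions of
\begin{equation}\label{wave}
v_{tt}-\Delta v+a\,v_t=0 .
\end{equation}
The equation is called uniformly stable if $\mathcal E(t)\le Ce^{-ct}\mathcal E(0)$ for all solutions.

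For continuous $a$ on a closed manifold, uniform stability is equivalent to the geometric control condition of \cite{RT}, \cite{BLR}. Burq and G\'erard \cite{BG} proposed a substitute for $a\in L^\infty$: the means of $a$ over the $\varrho$-neighbourhoods of geodesic segments of some fixed length should be bounded from below as $\varrho\to0$. They proved that it is necessary and conjectured that it is sufficient. On $\Sp$ their condition reads (see Remark \ref{equiv})
\begin{equation}\label{G}
\operatorname*{ess\,inf}_{\nu\in\Sp}\F a(\nu)>0 .
\end{equation}
Beyond the reach of the classical condition, sufficiency has been shown for polygonal and polyhedral dampings on flat tori \cite{BG}, \cite{Ro}, and for a hemisphere and its analogues on Zoll surfaces of revolution \cite{Le}, \cite{Zh}. In Euclidean space an inequality of the required type is known after the set is replaced by a fixed neighbourhood of it \cite{GJM}. For general measurable $a$ the best result we know of is the logarithmic decay of \cite{BM}, which does not use the geometry.

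Our starting point is Krasikov's treatment of ultraspherical polynomials \cite{Kr}. He solves the differential equation as a forced harmonic oscillator, fixes the constants of integration by parity, and bounds the forcing term by Sonin's function. Sharp uniform upper bounds for Jacobi polynomials are now available \cite{BL}, but observability needs lower bounds too, and this method provides them. Standard formulas for Legendre functions and rotations are taken from \cite{Sz} and \cite{VMK}.

Let $Y_m$, $|m|\le\ell$, be the usual orthonormal basis of $\Hl$, in polar coordinates $(\theta,\phi)$. For $m\ge0$ put
$$k=\ell-m,\qquad \lambda=\ell+\tfrac12,\qquad x_0=\sqrt{1-m^2/\lambda^2}.$$
Up to a constant factor, $Y_m=e^{im\phi}\sin^m\theta\,P_k^{(m,m)}(\cos\theta)$. The real function $y=\sqrt{\sin\theta}\,e^{-im\phi}Y_m$ satisfies
\begin{equation}\label{ode}
y''+Qy=0,\qquad Q=b^2+\frac1{4\sin^2\theta},\qquad b^2=\lambda^2\,\frac{x_0^2-\cos^2\theta}{\sin^2\theta}.
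\end{equation}

Write $f^{(L)}$ for the component of $f$ in $\mathcal H_L$. The main result is the following.

\begin{theorem}\label{main}
Let $a\in L^\infty(\Sp)$, $a\ge0$, satisfy \eqref{G}. Then $\mathcal C_\ell(a)<\infty$ for all $\ell$, and:
\begin{enumerate}
\item[(i)] $\mathcal C_\ell(a)=O(1)$ if $a$ has bounded variation, or more generally if
\begin{equation}\label{R}
\sum_{L\ge\Lambda}\|a^{(L)}\|^2=O(1/\Lambda);
\end{equation}
\item[(ii)] $\mathcal C_\ell(a)=O(1)$ if $a$ depends on $\theta$ only;
\item[(iii)] $\mathcal C_\ell(a)=O(\ell^\beta)$ for every $\beta>0$, with no further assumption on $a$.
\end{enumerate}
\end{theorem}

For the wave equation this has the following consequence.

\begin{theorem}\label{decay}
Let $a\in L^\infty(\Sp)$, $a\ge0$. If $a$ satisfies \eqref{R} or depends on $\theta$ only, then \eqref{wave} is uniformly stable if and only if \eqref{G} holds. For any $a$ satisfying \eqref{G}, any $p>0$ and $t\ge1$,
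$$\mathcal E(t)\le C_{p,a}\,t^{-p}\big(\|v(0)\|^2_{H^2}+\|v_t(0)\|^2_{H^1}\big).$$
\end{theorem}

Some remarks are in order.

\begin{remark}
Thus the conjecture holds on $\Sp$ for the indicator of every set of finite perimeter, and of every measurable union of parallels. We do not prove the full conjecture. For general $a$ the factor $\ell^\beta$ remains, and no other manifold is considered.
\end{remark}

\begin{remark}\label{equiv}
The mean of $\F a$ over a cap of radius $\varrho$ about $\nu$ lies between constant multiples of the means of $a$ over the $\varrho/2$- and the $\varrho$-neighbourhood of $\gamma_\nu$. By Lebesgue's differentiation theorem, \eqref{G} is therefore equivalent to the condition of \cite{BG}.
\end{remark}

\begin{remark}
Besides the method of \cite{Kr} we borrow several ideas. Propagating smallness by subharmonicity is classical in theorems of Logvinenko--Sereda type, see \cite{Ko}. Splitting a quadratic form into a positive part and a Hilbert--Schmidt part is Zygmund's device for lacunary series, see \cite{Na}. The proof of (i) is related to the Kakeya--Nikodym estimates of \cite{So}, and the count of overlaps in (iii) follows C\'ordoba \cite{Co}.
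\end{remark}

\section{The main term}

From now on $\ell\ge1$, $D=2\ell+1$ and $h=\ell^{-1/2}$. The constants $c,C>0$, and those implied by $\asymp$, are absolute unless stated otherwise. Put $A_j=4^{-j}\binom{2j}{j}\asymp(j+1)^{-1/2}$. On the equator
\begin{equation}\label{eq}
|Y_{\ell-2j}|^2=DA_jA_{\ell-j},\qquad |\partial_\theta Y_m|^2=(\ell-m)(\ell+m+1)|Y_{m+1}|^2,
\end{equation}
and $Y_m=0$ for odd $\ell-m$.

Sonin's function $S=y'^2+Qy^2$ satisfies $S'=Q'y^2$, so $|S'|\le|Q'|S/Q$ where $Q>0$. The function $Q$ is monotone on $(0,\pi/2]$, and $\lambda x_0^2\asymp k+1$. Using \eqref{eq} we get, as long as $Q(\theta)>0$,
\begin{equation}\label{sonin}
\Big|\log\frac{S(\theta)}{S(\pi/2)}\Big|\le\Big|\log\frac{Q(\theta)}{Q(\pi/2)}\Big|,\qquad S(\pi/2)\asymp\ell^2x_0 .
\end{equation}
The next lemma is a version of \cite[Theorem 1]{Kr} for both parities of $k$. Put $g=\sqrt b\,y$ and $\B(\theta)=\int_\theta^{\pi/2}b$.

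\begin{lemma}\label{wkb}
Let $0<\eta<1$. For $|\cos\theta|\le(1-\eta)x_0$,
$$g=g_0\Big(\cos\big(\B-\tfrac{k\pi}2\big)+O_\eta\big(\tfrac1{k+1}\big)\Big),\qquad g_0^2\asymp\ell .$$
\end{lemma}

\begin{proof}
In the variable $\B$ equation \eqref{ode} becomes
$$\frac{d^2g}{d\B^2}+g=-\varepsilon g,\qquad \varepsilon=\frac{3b'^2-2bb''}{4b^4}+\frac1{4b^2\sin^2\theta}.$$
At $\theta=\pi/2$ either $g$ or $dg/d\B$ vanishes, according to the parity of $k$. By \eqref{eq} the square of the other is $\asymp\ell$. This defines $g_0$, and variation of constants bounds the error by $\sup|g|\int|\varepsilon|b\,d\theta$.

Our interval has length at most $\pi x_0$. On it $\sin^2\theta\ge\eta$ and $\sqrt\eta\,\lambda x_0\le b\le\lambda x_0$. Hence $b'=O_\eta(\lambda)$, $b''=O_\eta(\lambda/x_0)$ and $\varepsilon=O_\eta(\lambda^{-2}x_0^{-4})$, and the integral is $O_\eta(1/(\lambda x_0^2))$. Finally $g^2\le bS/Q=O_\eta(\ell)$ by \eqref{sonin}.
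\end{proof}

The same envelope gives the mass of a polar cap.

\begin{lemma}\label{cap}
If $C_1(|m|+1)/\ell\le\varrho\le1$, where $C_1$ is a large constant, then $\int_{\theta\le\varrho}|Y_m|^2d\sigma\asymp\varrho$.
\end{lemma}

\begin{proof}
We may take $m\ge0$. The integral equals $\frac12\int_0^\varrho y^2$. By \eqref{ode},
$$(\theta S-yy')'=\Big(2\lambda^2-2\big(m^2-\tfrac14\big)\frac{1-\theta\cot\theta}{\sin^2\theta}\Big)y^2 .$$
The fraction lies in $[0,1]$, so the right hand side is $\asymp\ell^2y^2$. Also $\theta S-yy'\to0$ as $\theta\to0$. On $[\varrho,\pi/2]$ we have $Q\asymp\ell^2$. Therefore $S(\varrho)\asymp\ell^2$ by \eqref{sonin}, and $|yy'|\le S/\sqrt Q\le\varrho S/2$ at $\theta=\varrho$. Integrate from $0$ to $\varrho$.
\end{proof}

Let $Y^x_m$ be the basis $Y_m$ rotated so that its pole is $x$, and put $u_m(x)=|\langle u,Y_m^x\rangle|$. By Schur's lemma $\int u_m^2\,d\sigma=\|u\|^2/D$.

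Fix a smooth $\chi$ with $1_{[0,1/2]}\le\chi\le1_{[0,1]}$ on $[0,\infty)$. For $r\le1$ let $K_r$ be the kernel $\chi(\dist(x,x')/r)$, normalized to have integral one, and write $f_r=K_r*f$. Its eigenvalue on $\mathcal H_L$ satisfies
\begin{equation}\label{K}
|\hat K_r(L)|\le1,\qquad |1-\hat K_r(L)|\le(Lr)^2,\qquad |\hat K_r(L)|\le C_p(Lr)^{-p}\quad(p>0).
\end{equation}
By rotational symmetry $K_r*|u|^2=\sum_m t_r(m)u_m^2$, where $t_r(m)=\int K_r(x,\cdot)|Y^x_m|^2d\sigma$. For $C/\ell\le r\le c$,
\begin{equation}\label{t}
\begin{array}{ll}
t_r(m)\ge c/r, & |m|\le c\ell r;\\
t_r(m)\le C/r, & |m|\le6\ell r;\\
t_r(m)\le D\,4^{-6\ell r}, & |m|>6\ell r .
\end{array}
\end{equation}
The first two lines follow from Lemma \ref{cap}. The third follows from $|Y_m|\le\sqrt D\,(\ell\sin\theta)^{|m|}/|m|!$, which holds because $|P_k^{(m,m)}|$ is largest at the endpoints.

The Gaussian beam $G_\nu=Y_\ell^\nu$ has $|G_\nu(x)|^2=DA_\ell(1-(x\cdot\nu)^2)^\ell$, and
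\begin{equation}\label{bin}
|\langle G_\nu,Y_m^e\rangle|^2=\binom{2\ell}{\ell-m}q^{\ell-m}(1-q)^{\ell+m},\qquad q=\frac{1-\nu\cdot e}2 .
\end{equation}
For $V\subset\Sp$ put
$$T_Vu=D\int_V\langle u,G_\nu\rangle G_\nu\,d\sigma(\nu),\qquad \mu_u(V)=\langle T_Vu,u\rangle .$$
Then $T_\Sp$ is the identity, so $\mu_u$ is a measure of mass $\|u\|^2$ and $\|T_Vu\|^2\le\mu_u(V)$.

We can now estimate the contribution of the smoothed damping.

\begin{lemma}\label{mainterm}
{\rm(a)} For $\alpha>0$ there are $M\ge1$ and $c_1>0$, depending only on $\alpha$, with the following property. If $0\le f\le1$, $\F f\ge\alpha$ a.e., $r_0=Mh$ and $\ell$ is large, then $\int f_{r_0}|u|^2d\sigma\ge c_1\|u\|^2$.

{\rm(b)} If $0\le f(x)\le\tilde f(x')$ whenever $\dist(x,x')\le h$, and $\ell$ is large, then $\int f|u|^2d\sigma\le C\|\F\tilde f\|_\infty\|u\|^2$.
\end{lemma}

\begin{proof}
Let $\|u\|=1$ and $\pi_m=4^{-\ell}\binom{2\ell}{\ell-m}$. Define $W=\F(d\mu_u/d\sigma)$. By \eqref{bin},
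$$W=D\sum_m\pi_mu_m^2,\qquad\text{and}\qquad \int fW\,d\sigma=\int\F f\,d\mu_u .$$
Since $\pi_m\le Ch$, the first line of \eqref{t} gives
$$W\le CM\,K_{r_0}*|u|^2+D\sum_{|m|>cM\sqrt\ell}\pi_mu_m^2 .$$
Integrate against $f$ and apply Chebyshev's inequality to $\pi_m$. We get $\alpha\le CM\int f_{r_0}|u|^2d\sigma+C/M^2$, which proves (a).

For (b) take $r=h/6$, so that $f\le\tilde f_r$. As $\pi_m\ge ch$ for $|m|\le\sqrt\ell$, \eqref{t} gives $K_r*|u|^2\le CW+1$. Integrate against $\tilde f$ and use $\int\tilde f=\int\F\tilde f$.
\end{proof}

\section{The error term}

Let $\Op(f)$ be the operator on $\Hl$ defined by $\langle\Op(f)u,u\rangle=\int f|u|^2d\sigma$. The difference $a-a_{r_0}$ need not give an operator of small norm. We shall instead find out on which beams this operator acts, and show that a harmonic which is small on the damping region carries little mass on those beams. The first task is done with the Hilbert--Schmidt norm
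$$\|X\|^2_{\HS}=D^2\iint|\langle XG_{\nu'},G_\nu\rangle|^2d\sigma(\nu)\,d\sigma(\nu').$$

\begin{lemma}\label{hs}
We have $\|\Op(f)\|_{\HS}^2=\sum_{L\le2\ell}\Lambda_L\|f^{(L)}\|^2$, where $\Lambda_L\le C\ell/(L+1)$ for $L\le\ell$ and $\Lambda_L\le C\sqrt\ell$ for $L>\ell$. If $f$ has degree at most $L$ and $X=\Op(f)$, then
\begin{equation}\label{moment}
D^2\iint|\nu-\nu'|^2|\langle XG_{\nu'},G_\nu\rangle|^2d\sigma\,d\sigma\le\frac{L(L+1)+2\ell+2}{(\ell+1)^2}\,\|X\|^2_{\HS}.
\end{equation}
\end{lemma}

\begin{proof}
The reproducing kernel of $\Hl$ is $DP_\ell(x\cdot x')$. By the Funk--Hecke formula $\Lambda_L=\frac12D^2\int_{-1}^1P_\ell^2P_L$. This vanishes unless $L=2j\le2\ell$, in which case Adams' formula gives
$$\Lambda_L=\frac{D^2}{2\ell+L+1}\cdot\frac{A_j^2A_{\ell-j}}{A_{\ell+j}} .$$
The first claim follows.

Let $J_1,J_2,J_3$ be the self-adjoint generators of rotations, so that $\sum J_i^2=\ell(\ell+1)$ on $\Hl$. By \eqref{bin}, $D\int\nu_i\langle\cdot,G_\nu\rangle G_\nu\,d\sigma=J_i/(\ell+1)$. Since $|\nu-\nu'|^2=2-2\nu\cdot\nu'$, the left hand side of \eqref{moment} equals
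$$2\|X\|_{\HS}^2-\frac{2\sum_i\operatorname{tr}(X^*J_iXJ_i)}{(\ell+1)^2}=\frac{2(\ell+1)\|X\|^2_{\HS}+\sum_i\|[J_i,X]\|_{\HS}^2}{(\ell+1)^2}.$$
Finally $[J_i,X]=\Op(J_if)$, so the last sum is at most $L(L+1)\|X\|^2_{\HS}$.
\end{proof}

For the second task regard $u$ as a polynomial on $\mathbb C^3$. For $x\in\gamma_\nu$ and $s>0$ put
$$U_s(\nu,x)=U_s[u](\nu,x)=e^{-\ell s}\,u\big(x\cosh s-i(\nu\times x)\sinh s\big).$$
The spectrum of $u$ on a great circle is bounded above by $\ell$. Consequently, if $x=\gamma_\nu(\phi)$, then
\begin{equation}\label{poly}
U_s=e^{i\ell\phi}p_\nu(e^{-s-i\phi}),\qquad p_\nu(z)=\sum_m\langle u,Y_m^\nu\rangle\,Y_m^\nu(\gamma_\nu(0))\,z^{\ell-m},
\end{equation}
and $p_\nu$ is a polynomial. Let $\mathbb E$ denote the rotation invariant mean over pairs $\nu\perp x$. By \eqref{eq}, for $1/\ell\le s\le1$,
\begin{equation}\label{Z}
\mathbb E|U_s|^2=Z_s\|u\|^2,\qquad Z_s=\sum_{j=0}^\ell A_jA_{\ell-j}e^{-4js}\asymp(\ell s)^{-1/2}.
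\end{equation}

\begin{lemma}\label{jensen}
Let $E,V\subset\Sp$ be measurable and $0<\kappa<1$. Put
$$I=\int|u|^2\,\F1_V\,d\sigma,\qquad I_E=\int_E|u|^2\,\F1_V\,d\sigma .$$

{\rm(a)} If $\F1_E\ge\kappa$ a.e., then $\mu_u(V)\le Ch^{-1}I_E^\kappa I^{1-\kappa}$.

{\rm(b)} For $0<s\le1$ and any $E$,
$$\mathbb E\big(1_V(\nu)1_E(x)|U_s|^2\big)\le C\kappa\,\mathbb E\big(1_V(\nu)|U_{s/2}|^2\big)+2I_E^\kappa I^{1-\kappa}.$$
\end{lemma}

\begin{proof}
Let $P$ be a probability measure with $P(E)=\omega\ge\kappa$, and let $\Phi\ge0$. Apply Jensen's inequality on $E$ and on its complement, and use $\omega^{-\omega}(1-\omega)^{\omega-1}\le2$. This gives
\begin{equation}\label{two}
\exp\int\log\Phi\,dP\le2\Big(\int_E\Phi\,dP\Big)^{\kappa}\Big(\int\Phi\,dP\Big)^{1-\kappa}.
\end{equation}
Take $\Phi=|u|^2$ on $\gamma_\nu$, and let $P$ be the harmonic measure of a point $z$ of the unit disc. By subharmonicity the left hand side is at least $|p_\nu(z)|^2$.

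By \eqref{eq}, $|p_\nu(0)|^2=A_\ell\,d\mu_u/d\sigma$. So (a) follows on taking $z=0$, integrating over $V$ and using H\"older's inequality.

For (b) let $P_s$ be the Poisson kernel at radius $e^{-s}$. The points of $\gamma_\nu$ where $P_s*1_E\ge\kappa$ contribute at most $2I_E^\kappa I^{1-\kappa}$, by \eqref{two} and H\"older's inequality. Let $E_0$ consist of the remaining points of $E\cap\gamma_\nu$. Since $P_s\ge c/s$ on $[-s,s]$, every arc of length $s$ meets $E_0$ in measure at most $C\kappa s$. Hence $P_{s/2}*1_{E_0}\le C\kappa$. As $|U_s|^2\le P_{s/2}*|U_{s/2}|^2$, the set $E_0$ contributes at most the first term.
\end{proof}

If $V$ is a cap of radius $Rh$, then $\F1_V\le CRh$. Thus, for $\|u\|=1$ and $\F1_E\ge\alpha$ a.e., part (a) gives
\begin{equation}\label{onecap}
\mu_u(V)\le CR\Big(\int_E|u|^2d\sigma\Big)^\alpha .
\end{equation}

It remains to compare $U_s$ with the real averages of $|u|^2$.

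\begin{lemma}\label{compare}
There is a constant $C_2\ge1$ such that, if $\ell r\ge C$ and $s=C_2\ell r^2\le1$, then for any $E$
$$\int(1_E)_r|u|^2d\sigma\le CZ_s^{-1}\,\mathbb E\big(1_E(x)|U_s|^2\big)+D\,4^{-6\ell r}\|u\|^2 .$$
\end{lemma}

\begin{proof}
Fix $x$ and average over $\nu\perp x$. By Laplace's integral for the Legendre functions, the mean of $|U_s|^2$ is
$$D\sum_m\frac{(\ell+m)!\,(\ell-m)!}{\ell!^2}\,\omega_m^2\,u_m(x)^2,$$
where
$$\omega_m=\frac1{2\pi}\int_{-\pi}^{\pi}\big(1-e^{-s}\sinh s\,(1-\cos\psi)\big)^\ell\cos m\psi\,d\psi .$$
The quotient of factorials is at least one. The $\ell$th power is positive, is at most $e^{-c\ell s\psi^2}$, and is at least $c$ for $\ell s\psi^2\le1$. Since $\cos m\psi\ge1-m^2\psi^2/2$, we get $\omega_m\ge c(\ell s)^{-1/2}$ for $|m|\le c\sqrt{\ell s}$.

If $C_2$ is large, this range contains $|m|\le6\ell r$. There $Z_s^{-1}D\omega_m^2\ge c/r$ by \eqref{Z}. Now compare with \eqref{t} and integrate over $E$.
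\end{proof}

\section{Proof of Theorem \ref{main}}

We may assume $0\le a\le1$ and $\F a\ge2\alpha$ a.e. The set $E=\{a\ge\alpha\}$ then satisfies $\F1_E\ge\alpha$ a.e., and $\alpha1_E\le a$. Taking $V=\Sp$ in \eqref{onecap} shows that $\mathcal C_\ell(a)$ is finite, so only large $\ell$ need be considered. Throughout, $\|u\|=1$.

\begin{proof}[Proof of {\rm(i)}]
If $a$ has bounded variation, then $\|a-a_r\|^2\le\|a-a_r\|_{L^1}=O(r)$, and \eqref{R} follows from \eqref{K}. So assume \eqref{R}. In this proof the constants may depend on $a$.

Let $X=\Op(a-a_{r_0})$. By Lemma \ref{hs} and \eqref{K}, the degrees $\Lambda\le L<2\Lambda$ with $L\le\ell$ contribute at most
$$C\ell\Lambda^{-2}\min(1,\Lambda r_0)^4$$
to $\|X\|^2_{\HS}$. The degrees $L>\ell$ contribute at most $Ch$. Fix $R\ge1$ and write $X=X'+X''$, where $X'$ comes from the degrees $L\le\sqrt{R\ell}$. Then
$$\|X'\|_{\HS}^2\le C,\qquad \|X''\|_{\HS}^2\le C/R+Ch .$$
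By \eqref{moment}, the pairs with $\dist(\nu,\nu')>Rh$ contribute at most $C/R$ to $\|X'\|_{\HS}^2$. By \eqref{onecap}, the remaining pairs have $\mu_u\otimes\mu_u$-measure at most $CR(\int_E|u|^2)^\alpha$. Expand $\langle X'u,u\rangle$ in beams and apply the Cauchy--Schwarz inequality on each of the two sets of pairs. With Lemma \ref{mainterm}(a) this gives
$$\int a|u|^2d\sigma\ge c_1-CR^{-1/2}-Ch^{1/2}-CR^{1/2}\Big(\int a|u|^2d\sigma\Big)^{\alpha/2}.$$
Choose $R$ with $CR^{-1/2}\le c_1/4$. For large $\ell$ the integral is then bounded from below.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Now $\Op(a)$ is diagonal in the basis $Y_m$, so it is enough to take $u=Y_m$ with $m\ge0$. Regard $a$ as a function of $\xi=\cos\theta$. Its mean over a great circle of maximal height $x_0$ is $\int a\,d\varpi$, where
$$d\varpi=\frac{d\xi}{\pi\sqrt{x_0^2-\xi^2}}=\frac{\lambda\,|d\B|}{\pi b^2},\qquad |\xi|<x_0 .$$
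This mean is continuous in $x_0\in(0,1]$, so it is at least $2\alpha$ for every $x_0$.

Choose $\eta$ so that $\varpi\{|\xi|>(1-\eta)x_0\}\le\alpha/2$. On the rest of the interval $|\B|\le C(k+1)$ and $d\varpi\le C_\eta|d\B|/(k+1)$. Hence, for some $\eta'=\eta'(\alpha)>0$, the part of it where $|\cos(\B-k\pi/2)|\le2\eta'$ has $\varpi$-measure at most $\alpha/2$. If $k\ge k_0(\alpha)$, Lemma \ref{wkb} shows that $|g|\ge\eta'|g_0|$ outside these two exceptional sets. Therefore
$$\int a|Y_m|^2d\sigma\ge\frac\pi{2\lambda}\int ag^2\,d\varpi\ge c\,\eta'^2\alpha .$$

Let $k<k_0$. By \eqref{bin}, the mean of $q=(1-\nu_3)/2$ with respect to $\mu_u$ is $(k+1)/(2\ell+2)$. So half of $\mu_u$ lies in a cap of radius $\pi\sqrt{k_0}\,h$, and \eqref{onecap} gives the lower bound.
\end{proof}

For (iii) we replace $a$ by $1_E$. Fix an integer $N\ge3$, keep $r_0=Mh$, and put
$$\tau=\ell^{1/(2N)},\qquad r_j=h\tau^{-j},\qquad \rho_j=h\tau^{j+1},\qquad 1\le j\le N-1 .$$
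Let $X_j=\Op(a_{r_j}-a_{r_{j-1}})$, so that $\|X_j\|\le1$. A quantity is called negligible if it is $O(\ell^{-p})$ for every $p$. Such bounds, the terms $o(1)$ and the meaning of ``large $\ell$'' are uniform in $u$ and $E$, but may depend on $N$, $\alpha$ and the number $\delta$ below.

The next lemma says that, at each scale, the beams on which $X_j$ acts form an essentially one-dimensional family.

\begin{lemma}\label{bad}
Let $\delta>0$, $1\le j\le N-2$, and let $\ell$ be large. There is a finite set $\Gamma_j\subset\Sp$ such that
\begin{equation}\label{count}
\text{every cap of radius $\varrho\ge\rho_j$ contains at most $\tau^3\varrho/\rho_j$ points of $\Gamma_j$.}
\end{equation}
Moreover, if $\Omega_j(p)$ is the union of the caps of radius $p\rho_j$ centred in $\Gamma_j$, then for all $w\in\Hl$
\begin{equation}\label{form}
|\langle X_jw,w\rangle|\le(C\delta+o(1))\|w\|^2+C\mu_w(\Omega_j(1)).
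\end{equation}
\end{lemma}

\begin{proof}
First we show that $\langle X_jG_{\nu'},G_\nu\rangle$ is negligible when $\dist(\nu,\nu')\ge\rho_j$. Expand both beams in the basis $Y_m^e$ with $e=(\nu-\nu')/|\nu-\nu'|$. The two binomial laws \eqref{bin} are centred at $m=\pm\ell|\nu-\nu'|/2$. By Hoeffding's inequality, up to a negligible error only indices with $|m-m'|\ge c\ell\rho_j$ occur. For those, $p$ integrations by parts in the longitude bound the matrix entry of $X_j$ by $C_p(r_j\ell\rho_j)^{-p}=C_p\tau^{-p}$, as required.

Divide $\Sp$ into the Voronoi cells of a maximal $\rho_j$-separated set. Call two cells, equal or not, adjacent if their distance is at most $\rho_j$. Each cell is adjacent to at most $C$ cells. For adjacent $B,B'$ put
$$\Theta(B,B')^2=D^2\int_B\int_{B'}|\langle X_jG_{\nu'},G_\nu\rangle|^2d\sigma\,d\sigma .$$
Let $\Gamma_j$ consist of the centres of the cells which belong to a pair with $\Theta>\delta$. Write $w=\sum_BT_Bw$. Non-adjacent pairs give a negligible contribution to $\langle X_jw,w\rangle$. An adjacent pair contributes at most
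$$\min\big(1,\Theta(B,B')\big)\,\mu_w(B)^{1/2}\mu_w(B')^{1/2}.$$
Summing, we obtain \eqref{form}.

Now consider the cells centred in a cap of radius $\varrho\ge\rho_j$ about $\nu_0$, together with their neighbours. Their beams are negligible outside a zone $|x\cdot\nu_0|\le C\varrho$. So, up to negligible errors in the numbers $\Theta$, we may replace $a$ by its restriction $f$ to a zone twice as wide. Then $\|f\|^2\le C\varrho$. By Lemma \ref{hs} and \eqref{K},
$$\Lambda_L\,|\hat K_{r_j}(L)-\hat K_{r_{j-1}}(L)|^2\le C\ell r_{j-1}\le CM\tau^2/\rho_j .$$
Here we use the first two bounds of \eqref{K} for $L\le\ell$, and the third for $L>\ell$, where $Lr_j\ge\tau^2$. Hence the sum of $\Theta^2$ over our pairs is at most $CM\tau^2\varrho/\rho_j$. The cap thus contains at most $CM\delta^{-2}\tau^2\varrho/\rho_j$ points of $\Gamma_j$, and \eqref{count} holds for large $\ell$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
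Apply Lemma \ref{bad} with $\delta$ so small that $NC\delta\le c_1/2$. As $\rho_{N-1}=1$, we may take for $\Gamma_{N-1}$ a maximal $1$-separated set. It satisfies \eqref{count}, and $\Omega_{N-1}(2)=\Sp$.

Let $\kappa\in(0,\alpha/2]$ be a number depending only on $\alpha$, to be fixed below, and suppose that
\begin{equation}\label{small}
\int_E|u|^2d\sigma\le\tau^{-10/\kappa}.
\end{equation}
We shall prove by induction that
\begin{equation}\label{ind}
\mu_u(\Omega_j(2))=o(1),\qquad 1\le j\le N-1 .
\end{equation}
For $j=N-1$ this is absurd. So \eqref{small} fails for large $\ell$, which gives $\mathcal C_\ell=O(\ell^{5/(\kappa N)})$. Since $N$ is arbitrary, (iii) follows.

\smallskip
\noindent\emph{Overlaps.} Fix $j$, let $\rho=\tau\rho_j=h\tau^{j+2}$, and for $i=1,2,3$ put
$$n_i(x)=\#\{\nu\in\Gamma_j:\ |x\cdot\nu|\le i\rho\}.$$
The proportion of $\gamma_{\nu'}$ lying in the zone $|x\cdot\nu|\le3\rho$ is at most $C\min(1,\rho/\sin\dist(\nu,\nu'))$. Summing over dyadic distances from $\pm\nu'$ with the help of \eqref{count}, we find
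$$\F n_3\le C\tau^4\log\ell\le\tau^5 .$$
By Lemma \ref{mainterm}(b),
\begin{equation}\label{over}
\int n_2|w|^2d\sigma\le C\tau^5\|w\|^2,\qquad w\in\Hl .
\end{equation}
Let $H=\{n_1>\tau^6\}$ and $E'=E\setminus H$. Then $\F1_H\le1/\tau$, so $\F1_{E'}\ge\kappa$ a.e. If $V\subset\Omega_j(\tau)$, then $\F1_V\le C\rho\,n_1$. By \eqref{small} and \eqref{over}, the quantities of Lemma \ref{jensen} therefore satisfy $I\le C\rho\tau^5$ and $I_{E'}\le C\rho\tau^{6-10/\kappa}$. Thus
\begin{equation}\label{II}
I_{E'}^\kappa I^{1-\kappa}\le C\rho\tau^{-4}=Ch\tau^{j-2}.
\end{equation}
For $j=1$, Lemma \ref{jensen}(a) now gives $\mu_u(\Omega_1(2))\le C/\tau$, which is \eqref{ind}.

\smallskip
\noindent\emph{Localization.} Let $j\ge2$, and assume \eqref{ind} for the smaller indices. By the pigeonhole principle there is an integer $p\in[4,\tau]$ such that $\Omega_j(p)\setminus\Omega_j(p-2)$ has $\mu_u$-measure at most $C/\tau$. Put
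$$w=T_{\Omega_j(p)}u,\qquad w'=T_{\Omega_j(p)\setminus\Omega_j(p-2)}u,\qquad V=\Omega_j(p-1),$$
so that $\|w\|\le1$ and $\|w'\|=o(1)$. We estimate $\int a_r|w|^2d\sigma$ from both sides, for $r=r_{j-1}$.

\smallskip
\noindent\emph{The lower bound.} Let $i<j$. By \eqref{bin}, beams whose poles are $\rho_i$ apart have a negligible inner product. So for $\nu\in\Omega_i(1)$ the number $\langle w,G_\nu\rangle$ changes negligibly if $w$ is replaced by $T_{\Omega_j(p)\cap\Omega_i(2)}u$. Hence
$$\mu_w(\Omega_i(1))\le\mu_u(\Omega_i(2))+o(1)=o(1).$$
Since $\Op(a_r)=\Op(a_{r_0})+X_1+\dots+X_{j-1}$, Lemma \ref{mainterm}(a) and \eqref{form} give
\begin{equation}\label{low}
\int a_r|w|^2d\sigma\ge\frac{c_1}2\|w\|^2-o(1).
\end{equation}

\smallskip
\noindent\emph{The upper bound.} We have $a_r\le(1_{E'})_r+\tau^{-6}n_2$, and by \eqref{over} the last term contributes $o(1)$. Let $s=C_2\ell r^2=C_2\tau^{2-2j}$, so that $Z_{s/2}\asymp Z_s\asymp h\tau^{j-1}$. By Lemma \ref{compare},
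$$\int a_r|w|^2d\sigma\le CZ_s^{-1}\,\mathbb E\big(1_{E'}(x)|U_s[w]|^2\big)+o(1).$$

Next, $U_s[G_{\nu'}](\nu,x)$ and $U_{s/2}[G_{\nu'}](\nu,x)$ are negligible if $\dist(\nu,\nu')\ge\rho_j$. Indeed, the terms of \eqref{poly} with $\ell-m\ge\tau/s$ carry a factor at most $e^{-\tau/2}$. In the other terms $\ell-m\le\tau^{2j-1}$, whereas the binomial law \eqref{bin} of $\ell-m$ has mean at least $c\tau^{2j+2}$, so Chernoff's bound applies.

Consequently, for $\nu\notin V$ we may replace $U_s[w]$ by $U_s[w']$, and by \eqref{Z} these $\nu$ contribute $o(1)$. For $\nu\in V$ we may interchange $w$ and $u$, both in $U_s$ and in $U_{s/2}$. Apply Lemma \ref{jensen}(b) to $u$, return to $w$ in its first term, and use \eqref{Z} and \eqref{II}:
$$\int a_r|w|^2d\sigma\le CZ_s^{-1}\big(\kappa Z_{s/2}\|w\|^2+h\tau^{j-2}\big)+o(1)\le C_3\kappa\|w\|^2+o(1).$$
The constant $C_3$ is absolute.

Now fix $\kappa=\min(\alpha/2,\,c_1/(4C_3))$. Comparison with \eqref{low} gives $\|w\|=o(1)$. Therefore
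$$\mu_u(\Omega_j(2))\le\mu_u(\Omega_j(p))=\langle w,u\rangle=o(1),$$
and the induction is complete.
\end{proof}

\begin{remark}
The bound for $\F n_3$ loses a logarithm, and each step of the induction multiplies the earlier errors by a constant. Both are harmless only because we use a fixed number $N$ of widely separated scales. This is the source of the factor $\ell^\beta$, and we do not know how to remove it.
\end{remark}

\section{Proof of Theorem \ref{decay}}

We use two theorems on a contraction semigroup $e^{t\mathcal A}$ in a Hilbert space, whose generator has no spectrum on the imaginary axis. If the resolvent is bounded on that axis, then $\|e^{t\mathcal A}\|$ decays exponentially \cite{Pr}. If $\|(\mathcal A-i\zeta)^{-1}\|=O(|\zeta|^\beta)$ for real $\zeta\to\pm\infty$, then $\|e^{t\mathcal A}\mathcal A^{-1}\|=O(t^{-1/\beta})$ \cite{BT}.

\begin{proof}[Proof of Theorem \ref{decay}]
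The necessity of \eqref{G} is proved in \cite{BG}, so assume \eqref{G}. Constants may depend on $a$. On $(H^1/\mathbb C)\times L^2$, with the energy norm, \eqref{wave} is generated by $\mathcal A=\mathcal A_0-\mathcal M$, where
$$\mathcal A_0(v,w)=(w,\Delta v),\qquad \mathcal M(v,w)=(0,aw).$$
The operator $\mathcal A_0$ is skew-adjoint with compact resolvent. Its eigenvalues $\pm i\sqrt{\ell(\ell+1)}$, $\ell\ge0$, are at distance at least one from each other. The second component of an eigenvector lies in $\Hl$ and carries at least half of its energy.

Let $\zeta$ be real and $(\mathcal A-i\zeta)U=F$. Taking the real part of the inner product with $U$ gives $\|\mathcal M^{1/2}U\|^2\le\|F\|\|U\|$. Let $\Pi$ be the spectral projection of $\mathcal A_0$ for an eigenvalue nearest to $i\zeta$, and let $\ell$ be its index. Then
$$\|U-\Pi U\|\le2\|F+\mathcal MU\|,\qquad \|\Pi U\|^2\le2\,\mathcal C_\ell(a)\|\mathcal M^{1/2}\Pi U\|^2 .$$
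Combining the three inequalities,
$$\|U\|^2\le C\,\mathcal C_\ell(a)\big(\|F\|^2+\|F\|\|U\|\big),$$
whence $\|U\|\le C\,\mathcal C_\ell(a)\|F\|$. Since $\mathcal A$ has compact resolvent, it has no spectrum on the imaginary axis, and
$$\|(\mathcal A-i\zeta)^{-1}\|\le C\,\mathcal C_\ell(a),\qquad \ell\le|\zeta|+1 .$$
The domain of $\mathcal A$ is $(H^2/\mathbb C)\times H^1$. Both claims now follow from Theorem \ref{main} and the two results quoted above.
\end{proof}

\end{document}
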